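\documentclass[10pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\title{A short construction of groups of slow lawlessness growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coroll}[thm]{Corollary}
\newtheorem{rmrk}[thm]{Remark}
\newtheorem{qu}[thm]{Question}

\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\maketitle

\begin{abstract}
Bradford proved that the lawlessness growth of a finitely generated
elementary amenable group can lie below any given unbounded nondecreasing
function. We give a half-page proof, using only that free groups are
residually finite and that a row of an array meets a column at most once.
A variant of the construction shows that every nondecreasing function is
equivalent to the lawlessness growth of a residually finite group.
This answers a question of Bradford and Willis.
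\end{abstract}

\section{Introduction}

A group is \emph{lawless} if every nontrivial word takes a nontrivial value
on it. Lawlessness growth, defined by Bradford \cite{Brad}, records how far
from the identity one must look to find such a value.
The purpose of this note is to show that this invariant can be controlled
by very simple means.

\subsection{Statement of results}

Let $F$ be the free group with basis $x,y$, and let $\Gamma$ be a lawless
group with finite generating set $S$. Write $\lvert\cdot\rvert$ and
$\lvert\cdot\rvert_S$ for the word lengths on $F$ and $\Gamma$.
The \emph{complexity} of a word $1 \neq w \in F$ and the
\emph{lawlessness growth function} of $\Gamma$ are, respectively:
\begin{align*}
\chi_{\Gamma}^S (w) & = \min \big\lbrace \lvert g\rvert_S + \lvert h\rvert_S
 : g,h \in \Gamma,\ w(g,h) \neq e \big\rbrace, \\
\mathcal{A}_{\Gamma}^S (n) & = \max \big\lbrace \chi_{\Gamma}^S (w)
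 : 1 \neq w \in F,\ \lvert w\rvert \leq n \big\rbrace .
\end{align*}
The subject begins with the following observation.

\begin{thm}[{\cite[Theorem 1.1]{Brad}}] \label{BddThm}
For a lawless group $\Gamma$, the function $\mathcal{A}_{\Gamma}^S$ is
bounded exactly when $F$ embeds in $\Gamma$.
\end{thm}

Thus $\mathcal{A}_{\Gamma}^S$ tends to infinity whenever $\Gamma$ is
amenable. Bradford's main theorem says that it may do so as slowly as we
please. Our principal aim is to simplify the proof of this theorem.

\begin{thm}[{\cite[Theorem 1.2]{Brad}}] \label{MainThm}
If $f : \mathbb{N} \rightarrow \mathbb{N}$ is nondecreasing and unbounded,
and $f(1) \geq 2$, then some lawless elementary amenable group $\Gamma$
has a finite generating set $S$ with
$\mathcal{A}_{\Gamma}^S (n) \leq f(n)$ for every $n \in \mathbb{N}$.
\end{thm}

We place a finite group in each cell of an infinite array, using the same
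group all along each diagonal. The generators of $\Gamma$ are an element
supported on a row, an element supported on a column, and the shift along
the diagonals. Rolling up the diagonals into cycles, and choosing the finite
groups with a little care, we also obtain residual finiteness and a matching
lower bound.

\begin{thm} \label{SharpThm}
In Theorem \ref{MainThm} one can take $\Gamma$ to be residually finite,
and arrange that for every $n \in \mathbb{N}$:
\begin{equation*}
\mathcal{A}_{\Gamma}^S (n) \leq f(n) \leq 4\mathcal{A}_{\Gamma}^S (28n) + 3 .
\end{equation*}
\end{thm}

As in \cite{Brad}, we write $f_1 \approx f_2$ if there is
$K \in \mathbb{N}$ with $f_1(n) \leq K f_2(Kn)$ and $f_2(n) \leq K f_1(Kn)$
for all $n$.

\begin{coroll} \label{SpecCoroll}
Every nondecreasing $f : \mathbb{N} \rightarrow \mathbb{N}$ satisfies
$f \approx \mathcal{A}_{\Gamma}^S$ for some finitely generated residually
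finite lawless group $\Gamma$. If $f$ is unbounded, then $\Gamma$ can be
chosen elementary amenable.
\end{coroll}

\subsection{Background and structure of the paper}

The proof of Theorem \ref{MainThm} in \cite{Brad} takes place in the
unrestricted wreath product of a lawless group $\Delta$ with $\mathbb{Z}$.
It has three preparatory steps. Two sparse sets of integers are built
recursively, and a case analysis shows that their translates overlap in at
most one point. A lemma of Kozma and Thom on combining words supplies pairs
in $\Delta$ with no short relations. Finally, the lengths of the excluded
relations are fitted to $f$ and to the gaps in the sparse sets.
We keep Bradford's underlying plan: the translates of the generators should
commute modulo finitely supported elements, and each word should be tested
in a single coordinate. In two dimensions, however, rows and columns already
have the required intersection property, so there are no sparse sets to
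build or to fit. The Kozma--Thom lemma is not needed either.

The closest later work is that of Bradford and Willis \cite{BradWill}, who
retain the sparse sets and build $\Delta$ from the groups
$\mathrm{PSL}_2(p)$. They realize an unbounded nondecreasing $f$, up to
$\approx$, when for some integer $M \geq 2$ either $f(Mn) \geq Mf(n)$ for
all $n$, or $f$ is surjective and $f(Mn) \leq Mf(n)$ for all $n$.
Their groups are not residually finite, and they ask which functions occur
for residually finite groups. Corollary \ref{SpecCoroll} removes their
hypotheses and answers their question. Our lower bound follows their strategy
of using iterated commutators to reduce to finitely many of the finite
groups. The case $f(n)=n$ recovers the statement of
\cite[Theorem 1.3]{Brad}, that $\mathcal{A}_{\Gamma}^S$ can grow at least
linearly. Note though that the Golod--Shafarevich examples given there, like
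the faster examples of Petschick \cite{Pets}, are torsion groups, and ours
are not.

The type of group we use is not new. Read one diagonal at a time, it is a
\emph{diagonal product of lamplighter groups}, as introduced by Brieussel
\cite{Brie} and developed by Brieussel and Zheng \cite{BrieZhen}, who also
note the elementary amenability of such products. In our case the two lamp
generators of the $m$th factor are at distance $m$, and their orders are
unbounded. Diagonal products of finite groups go back to B.H.~Neumann
\cite{Neum}, and Mimura \cite{Mimu} has used wreath products with finite
cyclic groups as factors. Lemmas \ref{GirthLem} and \ref{MagnusLem} are
classical, and we prove them only to keep the note self-contained.

Section \ref{PrelSect} recalls the residual finiteness of $F$.
Theorems \ref{BddThm}, \ref{MainThm} and \ref{SharpThm} are proved in
Sections \ref{BddSect}, \ref{MainSect} and \ref{SharpSect}, respectively,
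and we end with two questions. The proof of Theorem \ref{MainThm} depends on
nothing but Lemma \ref{GirthLem}.

\section{Preliminaries} \label{PrelSect}

We write $\mathbb{N} = \lbrace 1,2,\ldots \rbrace$ and
$[g,h] = ghg^{-1}h^{-1}$. The class of elementary amenable groups contains
the finite and the abelian groups, and is closed under subgroups, quotients,
extensions and directed unions. In particular it contains every
(locally finite)-by-metabelian group.

\begin{lem} \label{GirthLem}
For each $l \geq 0$ there are a finite group $Q$ and $g,h \in Q$ such that
$w(g,h) \neq e$ whenever $1 \neq w \in F$ and $\lvert w\rvert \leq l$.
\end{lem}

\begin{proof}
Let $B$ be the ball of radius $l$ in $F$ and let $Q = \Sym(B)$.
Left multiplication by $x$ is a bijection between two subsets of $B$, namely
$B \cap x^{-1}B$ and $xB \cap B$. Extend it to $g \in Q$, and obtain $h$ from
$y$ in the same way. If $w \in B$ then all suffixes of $w$ lie in $B$,
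so $w(g,h)$ sends $1$ to $w$.
\end{proof}

\section{Groups of bounded lawlessness growth} \label{BddSect}

The following is a condensed form of the argument in \cite[Section 3]{Brad}.

\begin{proof}[Proof of Theorem \ref{BddThm}]
If $g,h \in \Gamma$ freely generate a copy of $F$, then
$\mathcal{A}_{\Gamma}^S \leq \lvert g\rvert_S + \lvert h\rvert_S$.
Suppose there is no such pair, so that the relations satisfied by any pair
form a nontrivial normal subgroup of $F$. Two nontrivial normal subgroups of
$F$ intersect nontrivially, since otherwise they would generate their direct
product, and a free group does not contain $\mathbb{Z}^2$.
Hence for each $C$, the finitely many pairs with
$\lvert g\rvert_S + \lvert h\rvert_S \leq C$ satisfy a common relation
$w \neq 1$, and $\chi_{\Gamma}^S(w) > C$.
\end{proof}

\section{Elementary amenable groups of slow lawlessness growth}
\label{MainSect}

\begin{proof}[Proof of Theorem \ref{MainThm}]
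For each $m \geq 0$, only finitely many nontrivial words $w$ satisfy
$f(\lvert w\rvert) \leq 2m+3$. So by Lemma \ref{GirthLem} there are a finite
group $Q_m$ and $x_m , y_m \in Q_m$ such that:
\begin{equation} \label{GirthEqn}
w(x_m,y_m) \neq e \quad \text{whenever } w \neq 1
\text{ and } f(\lvert w\rvert) \leq 2m+3 .
\end{equation}
Let $P = \prod_{i \leq j} Q_{j-i}$, the unrestricted product over all
\emph{cells} $(i,j) \in \mathbb{Z}^2$ with $i \leq j$.
Define $a_i \in P$, supported on row $i$, and $b_j \in P$, supported on
column $j$, by:
\begin{equation*}
a_i (i,j) = x_{j-i}, \qquad b_j (i,j) = y_{j-i} .
\end{equation*}
Form $G = P \rtimes \langle t \rangle$, where conjugation by $t$ moves the
entry in each cell $(i,j)$ to the cell $(i+1,j+1)$. Thus
$a_i = t^i a_0 t^{-i}$ and $b_j = t^j b_0 t^{-j}$.
Set $S = \lbrace a_0 , b_0 , t \rbrace$ and $\Gamma = \langle S \rangle$.

\emph{The group $\Gamma$ is elementary amenable.}
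The finitely supported elements of $P$ form a locally finite normal subgroup
$D$ of $G$. Distinct rows are disjoint, as are distinct columns, and a row
meets a column in at most one cell. Hence the $a_i$ and $b_j$ all commute
modulo $D$. They generate a normal subgroup of $\Gamma$ with cyclic quotient,
so $\Gamma / (\Gamma \cap D)$ is metabelian.

\emph{The group $\Gamma$ is lawless, with $\mathcal{A}_{\Gamma}^S \leq f$.}
Let $1 \neq w \in F$. Since $f \geq 2$, there is $m \geq 0$ with
$2m+2 \leq f(\lvert w\rvert) \leq 2m+3$. The entry of $w(a_0,b_m)$ in the
cell $(0,m)$ is $w(x_m,y_m)$, which is nontrivial by (\ref{GirthEqn}).
So $w$ is not a law for $\Gamma$, and for all $n \geq \lvert w\rvert$:
\begin{equation*}
\chi_{\Gamma}^S (w) \leq \lvert a_0\rvert_S + \lvert t^m b_0 t^{-m}\rvert_S
\leq 2m+2 \leq f(\lvert w\rvert) \leq f(n) . \qedhere
\end{equation*}
\end{proof}

\begin{rmrk}
\normalfont
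Like the proof in \cite{Brad}, ours concerns words in two variables.
This suffices for lawlessness, as $F$ contains free groups of every finite
rank. The hypothesis $f(1) \geq 2$ is specific to two variables, since
$[[z_1,z_2],z_3]$ never has complexity less than $3$.

For words in $k \geq 2$ variables the same argument works when
$f(1) \geq k$, using lines of $k$ different slopes.
Choose a $k$-tuple $(x_{m,0},\ldots,x_{m,k-1})$ in a finite group $Q_m$
satisfying no relation $w \neq 1$ with
$f(\lvert w\rvert) < k + k(k-1)(m+1)$.
Put $Q_m$ in the cell $(i,m)$ for all $i \in \mathbb{Z}$ and $m \geq 0$, and
let $t$ increase $i$ by one. For $0 \leq s < k$, let $c_s$ have entry
$x_{m,s}$ in the cell $(sm,m)$ for each $m$, and be trivial elsewhere.
Distinct lines share at most one cell, so
$\langle c_0 , \ldots , c_{k-1} , t \rangle$ is again
(locally finite)-by-metabelian. The elements $t^{-sm} c_s t^{sm}$ have
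entries $x_{m,s}$ in the cell $(0,m)$, and their total length is at most
$k + k(k-1)m$. Given $w$, take the largest $m$ for which this last quantity
is at most $f(\lvert w\rvert)$.
\end{rmrk}

\section{Residually finite groups of prescribed lawlessness growth}
\label{SharpSect}

For Theorem \ref{SharpThm} we need a version of Lemma \ref{GirthLem} in which
$Q$ has small exponent. It comes from the Magnus expansion \cite{Magn},
taken modulo $2$.

\begin{lem} \label{MagnusLem}
Let $q \geq 1$ be a power of $2$. There are a finite group $Q$ of exponent
dividing $q$ and $g,h \in Q$ such that $w(g,h) \neq e$ whenever
$1 \neq w \in F$ and $\lvert w\rvert < q$.
\end{lem}

\begin{proof}
Consider the ring of polynomials over $\mathbb{Z}/2\mathbb{Z}$ in
noncommuting variables $X,Y$, modulo all monomials of degree at least $q$.
Let $I$ be the ideal generated by $X$ and $Y$. Then $Q = 1+I$ is a finite
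group, and $(1+Z)^q = 1 + Z^q = 1$ for all $Z \in I$.
Put $g = 1+X$ and $h = 1+Y$. For $w$ as in the statement,
\begin{equation*}
w(g,h) = (1+Z_1)^{n_1} \cdots (1+Z_s)^{n_s},
\end{equation*}
where $s \geq 1$, the $Z_i$ alternate between $X$ and $Y$, and the $n_i$ are
nonzero integers with $\sum \lvert n_i\rvert < q$.
Let $d_i$ be the largest power of $2$ dividing $n_i$.
As $n_i/d_i$ is odd, the binomial series gives:
\begin{equation*}
(1+Z_i)^{n_i} = (1+Z_i^{d_i})^{n_i/d_i}
= 1 + Z_i^{d_i} + (\text{higher powers of } Z_i).
\end{equation*}
Since the $Z_i$ alternate, the monomial $Z_1^{d_1} \cdots Z_s^{d_s}$ arises
exactly once when the product is expanded. Its degree is positive and less
than $q$, so $w(g,h) \neq 1$.
\end{proof}

Let $f$ be as in Theorem \ref{MainThm}. For $m \geq 0$, let $q_m \geq 1$ be
the least power of $2$ with $f(q_m) > 2m+3$. Applying Lemma \ref{MagnusLem}
with $q = q_m$, we obtain a finite group $Q_m$ of exponent dividing $q_m$,
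and $x_m , y_m \in Q_m$ satisfying (\ref{GirthEqn}).

We now replace the $m$th diagonal of the array by a cycle of length $2m+1$.
That is, we form the finite wreath product:
\begin{equation*}
G_m = Q_m^{\mathbb{Z}/(2m+1)\mathbb{Z}} \rtimes \langle t_m \rangle ,
\end{equation*}
where $t_m$ has order $2m+1$, and conjugation by $t_m$ moves the entry in
position $p$ to position $p+1$. Define $a,b,t \in \prod_{m \geq 0} G_m$ by
their $m$th coordinates, as follows:
\begin{itemize}
\item[(i)] that of $a$ has entry $x_m$ in position $0$, and is otherwise
trivial;
\item[(ii)] that of $b$ has entry $y_m$ in position $-m$, and is otherwise
trivial;
\item[(iii)] that of $t$ is $t_m$.
\end{itemize}
Set $S = \lbrace a,b,t \rbrace$ and $\Gamma = \langle S \rangle$, and write
$a_i = t^i a t^{-i}$ and $b_j = t^j b t^{-j}$.

\begin{lem} \label{AbLem}
Let $N_r = \langle a_i , b_i : \lvert i\rvert \leq r \rangle$.
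The image of $N_r$ in $G_m$ has exponent dividing $q_m$, and is abelian if
$m > 2r$.
\end{lem}

\begin{proof}
The image lies in the base group of $G_m$, which gives the first claim.
The images of the $a_i$ commute with one another, as their entries are powers
of $x_m$, and similarly for the $b_j$. The images of $a_i$ and $b_j$ are
supported in positions $i$ and $j-m$. If
$\lvert i\rvert , \lvert j\rvert \leq r$ and $m > 2r$, then
$0 < i - (j-m) < 2m$, so these positions are distinct modulo $2m+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{SharpThm}]
As a subgroup of a product of finite groups, $\Gamma$ is residually finite.
By Lemma \ref{AbLem}, the $a_i$ and $b_j$ all commute modulo the locally
finite normal subgroup $\bigoplus_m G_m$ of $\prod_m G_m$, so $\Gamma$ is
(locally finite)-by-metabelian. The $m$th coordinate of $w(a_0,b_m)$ has
entry $w(x_m,y_m)$ in position $0$. So, just as in Section \ref{MainSect},
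$\Gamma$ is lawless and $\mathcal{A}_{\Gamma}^S \leq f$.

For the other inequality, let $n \in \mathbb{N}$ and let $q$ be the power of
$2$ with $n \leq q < 2n$. The word $v = [[x,y],[x^{-1},y]]$ has reduced
length $14$, so $v^q$ is nontrivial and has length at most $28n$.
Hence there are $g,h \in \Gamma$ with:
\begin{equation*}
v(g,h)^q \neq e \quad \text{and} \quad
r := \lvert g\rvert_S + \lvert h\rvert_S \leq \mathcal{A}_{\Gamma}^S (28n) .
\end{equation*}
Each of $[g,h]$ and $[g^{-1},h]$ is represented by a word over $S^{\pm 1}$ of
length at most $2r$ in which $t$ has exponent sum zero. In every prefix of
such a word the exponent sum of $t$ lies in $[-r,r]$. Therefore both elements
belong to $N_r$, and $v(g,h) \in [N_r,N_r]$.

Choose $m$ such that $v(g,h)^q$ has nontrivial image in $G_m$.
By Lemma \ref{AbLem}, $m \leq 2r$ and $q_m$ does not divide $q$.
As both are powers of $2$, we have $q < q_m$, and the minimality of $q_m$
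yields:
\begin{equation*}
f(n) \leq f(q) \leq 2m+3 \leq 4r+3
\leq 4 \mathcal{A}_{\Gamma}^S (28n) + 3 . \qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Corollary \ref{SpecCoroll}]
If $f$ is bounded, take $\Gamma = F$. Otherwise apply Theorem \ref{SharpThm}
to $f+1$. This gives $\mathcal{A}_{\Gamma}^S (n) \leq 2f(n)$ and
$f(n) \leq 7 \mathcal{A}_{\Gamma}^S (28n)$ for all $n$.
\end{proof}

\section{Open questions}

All our groups contain an element of infinite order, namely $t$.
In view of the torsion examples in \cite{Brad,Pets}, one may ask whether
this is necessary.

\begin{qu}
Is every unbounded nondecreasing function equivalent to the lawlessness
growth of a finitely generated lawless torsion group?
\end{qu}

There are only countably many finitely presented groups, so Corollary
\ref{SpecCoroll} cannot hold in that class.

\begin{qu}
Which unbounded functions are equivalent to the lawlessness growth of a
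finitely presented lawless group?
\end{qu}

\end{document}
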